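\documentclass[12pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\tr}{tr}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\muN}{\boldsymbol\mu}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm d}
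\newcommand{\pair}[1]{\langle #1\rangle}
\let\phi\varphi

\title{\bfseries Abel's Theorem for Generalized Shifts\\ with the Huygens Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The generalized shift of an \(n\)-valued group averages a function over the
values of a product. We replace the average by an arbitrary finite combination
of values and derivatives with variable coefficients, and call the associative
shifts of this kind with a strong unit Huygens laws. We prove that over
\(\CC\), in any dimension and without assuming commutativity, every formal
Huygens law is supported on the quotient of a formal Lie group by a complex
reflection group. We then classify the homogeneous laws in all dimensions. They
correspond to reflection groups with a numerical semigroup on each mirror, and
they are product formulas for rational Calogero--Moser systems at integer
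parameters. In dimension one we classify all laws: they correspond to cyclic
covers of the line, and the differential order of a law is the arithmetic genus
of its curve. Over \(\CC\), Kornev's solution of Kholodov's conjecture is the
case of dimension one and genus zero.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Abel proved that a symmetric associative law in one variable becomes addition
in a suitable coordinate, its logarithm \cite{Abel}. The same law can be
recorded by its shift \(f\mapsto f(u+v)\). D'Alembert's formula
\begin{equation}\label{eq:dalembert}
 (\Delta f)(u,v)=\tfrac12\bigl(f(u+v)+f(u-v)\bigr)
\end{equation}
is also an associative shift, now on even functions. Delsarte made
associativity of the shift the starting point of a theory \cite{Delsarte}. His
\emph{generalized shifts} express product formulas
\(\phi(u)\phi(v)=(\Delta\phi)(u,v)\) for eigenfunctions of differential
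operators. Their kernels are the multiplication kernels of Kontsevich and
Odesskii \cite{KO}. As a rule \(\Delta\) is an integral operator. Formula
\eqref{eq:dalembert} is exceptional in that it involves \(f\) at finitely many
points only. This is a form of Huygens' principle, and our subject is the
description of the shifts that obey it.

The shifts which are plain averages over \(n\) points are the \(n\)-valued
groups of Buchstaber and Novikov \cite{BN,Buchstaber2006}. In dimension one,
Buchstaber classified the two-valued formal groups over \(\mathbb Q\)-algebras
\cite{Buchstaber1975}. Kholodov conjectured that the elementary, that is,
homogeneous, \(n\)-valued formal groups are the quotients \(\CC/\muN_m\) with
repeated values \cite{Kholodov}. Kornev recently proved this over
\(\mathbb Q\)-algebras without zero divisors, and showed that every
one-dimensional \(n\)-valued formal group over such a ring is commutative and
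isomorphic to an elementary one \cite{Kornev}. For each \(n\) the list is
finite.

Averages are only a small part of the picture. Let \(\sigma\) and \(\zeta\) be
the Weierstrass functions, and put
\(\psi(u)=\sigma(u+\alpha)e^{-\zeta(\alpha)u}/\sigma(\alpha)\). The classical
addition formula gives
\[
 \psi(u)\psi(v)=\frac{\sigma(u)\sigma(v)}{\sigma(u+v)}
 \Bigl(\bigl(\zeta(u)+\zeta(v)\bigr)\psi(u+v)-\psi'(u+v)\Bigr),
\]
with coefficients independent of \(\alpha\). Consequently
\begin{equation}\label{eq:lame}
 (\Delta f)(u,v)=\frac12\sum_{\pm}\frac{\sigma(u)\sigma(\pm v)}{\sigma(u\pm v)}
 \Bigl(\bigl(\zeta(u)\pm\zeta(v)\bigr)f(u\pm v)-f'(u\pm v)\Bigr)
\end{equation}
is an associative shift on even power series. It has the same support as
\eqref{eq:dalembert}, but it depends on an elliptic curve, and no change of
coordinate removes this dependence. Product formulas of this type for curves of
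higher genus appear in the work of Buchstaber and Leykin \cite{BL} and of
Grinevich and Novikov \cite{GN}.

We call a generalized shift on \(\CC[[t_1,\dots,t_d]]\) a \emph{Huygens law} if
\[
 (\Delta f)(x,y)=\sum_{\nu}\sum_a c_{\nu a}(x,y)\,(\partial^af)\bigl(z_\nu(x,y)\bigr),
\]
where both sums are finite and every branch satisfies the strong unit
condition \(z_\nu(x,0)=x\), \(z_\nu(0,y)=y\). Definition~\ref{def:huygens} says
this without reference to branches. Only \(\Delta\) is assumed associative. The
coefficients may have poles and any signs, and neither associativity of the
support nor commutativity is required. The largest \(|a|\) that occurs is the
\emph{order} of the law. Two laws are \emph{equivalent} if they differ by a
change of coordinates and a gauge transformation
\(\Delta f\mapsto h(x)h(y)\Delta(f/h)\) with \(h(0)=1\).

The first result is Abel's theorem for these laws. For a Lie algebra \(\fg\),
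write \(u\cdot v\) for the Campbell--Hausdorff product and \(\CC[[\fg]]\) for
the ring of formal functions on \(\fg\).

\begin{theorem}[The logarithm of a Huygens law]\label{thm:log}
For every Huygens law in \(d\) variables there are a \(d\)-dimensional Lie
algebra \(\fg\), a finite group \(W\subset\Aut\fg\) generated by complex
reflections, and an isomorphism \(\CC[[t]]\cong\CC[[\fg]]^W\) under which
\begin{equation}\label{eq:normal-form}
 (\Delta f)(u,v)=\sum_{w\in W}(Kf)(u,wv),\qquad
 (Kf)(u,v)=\sum_a c_a(u,v)\,(\partial^af)(u\cdot v).
\end{equation}
The second sum is finite and \(c_a\in\Frac\CC[[u,v]]\). These data are unique up
to an isomorphism of Lie algebras.
\end{theorem}

Thus the support is always a coset multivalued group, and the problem is to
find the operator \(K\). Following Kholodov, we call a law \emph{elementary} if
\(\fg\) is abelian and \(\Delta\) preserves the degree of polynomials on
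\(\fg\).

Let \(W\subset\GL(V)\) be a finite reflection group, and let \(n_H\) be the
order of the pointwise stabilizer of a mirror \(H\). A \emph{numerical
semigroup} is an additive submonoid of \(\ZZ_{\ge0}\) with finite complement.
The elements of the complement are its \emph{gaps}. A \emph{semigroup datum}
\(\Sigma\) assigns to each mirror a numerical semigroup \(\Sigma_H\ni n_H\),
depending only on the \(W\)-orbit of \(H\). Let \(g_H\) be the number of gaps of
\(\Sigma_H\). The numbers of gaps in the residue classes modulo \(n_H\) are
integer parameters for the rational Calogero--Moser system of \(W\). We denote
its Baker--Akhiezer function by \(\psi_\Sigma(v,\kappa)\); see
Theorem~\ref{thm:BC}.

\begin{theorem}[Classification of elementary laws in all dimensions]\label{thm:elementary}
For every pair \((W,\Sigma)\), the series \(\sum_{w}\psi_\Sigma(wv,\kappa)\) has
a scalar multiple \(\phi_\Sigma\) with \(\phi_\Sigma(0,\kappa)=1\). The identity
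\[
 (\Delta_\Sigma\phi_\Sigma)(u,v,\kappa)=\phi_\Sigma(u,\kappa)\,\phi_\Sigma(v,\kappa)
\]
defines a commutative elementary Huygens law \(\Delta_\Sigma\) on
\(\CC[[V]]^W\), of order \(\sum_Hg_H\). Every elementary Huygens law is
equivalent to some \(\Delta_\Sigma\), and the pair \((W,\Sigma)\) is unique up
to linear isomorphism.
\end{theorem}

The hypotheses mention no group, no hyperplane and no differential equation.
The Shephard--Todd groups, the Calogero--Moser operators and the integrality of
their parameters are all forced by associativity. Listing the semigroup data
gives the following special cases.

\begin{corollary}\label{cor:lists}
For a finite Coxeter group \(W\), the elementary laws on \(\CC[[V]]^W\)
correspond to the \(W\)-invariant functions from the set of mirrors to
\(\ZZ_{\ge0}\). In dimension one, the elementary laws with \(n\) branches
correspond to the numerical semigroups containing \(n\). The elementary laws of
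order zero are the averages over reflection groups.
\end{corollary}

In dimension one we do not need homogeneity. A \emph{cyclic curve of degree
\(n\)} is an integral projective curve, possibly singular, with a smooth point
\(\infty\) and a cyclic group of automorphisms of order \(n\) that fixes
\(\infty\) and has quotient \(\mathbb P^1\).

\begin{theorem}[Classification of one-dimensional laws]\label{thm:curves}
Every one-dimensional Huygens law is commutative. The equivalence classes of
such laws with \(n\) branches and order \(g\) are in bijection with the
isomorphism classes of cyclic curves of degree \(n\) and arithmetic genus \(g\).
The law of a curve is the product formula for the invariant part of its
Baker--Akhiezer function. The curve of a law is the spectral curve of the
generator \(f\mapsto\partial_y(\Delta f)|_{y=0}\), which is therefore a
finite-gap operator.
\end{theorem}

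Genus zero gives the laws \(\CC/\muN_n\) of Kholodov and Kornev. A cyclic curve
of degree two has an affine equation \(\mu^2=p(\lambda)\) with
\(\deg p=2g+1\), so we obtain the following statement.

\begin{corollary}\label{cor:two-valued}
The one-dimensional Huygens laws with two branches and order \(g\) are
classified by the multisets of \(2g+1\) points of \(\CC\), up to affine
transformations. For \(g=1\) they are the laws \eqref{eq:lame} and their
trigonometric and rational limits.
\end{corollary}

Buchstaber, Kornev and Rubtsov have proposed connecting \(n\)-valued groups with
finite-gap integration \cite{BKR}, and Theorem~\ref{thm:curves} gives one such
connection. For the relation of Calogero--Moser systems to Huygens' principle
for wave equations, see \cite{BV}.

We take two ideas from \cite{Kornev}: the comparison of top symbols branch by
branch, and the use of the Schur--Amitsur theorem for commutativity in
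dimension one. The Baker--Akhiezer functions are those of Krichever
\cite{Krichever}, Chalykh and Veselov \cite{CV}, and Berest and Chalykh
\cite{BC}. Passing from these functions to product formulas is short. The main
work is to prove that there are no other laws. The symbols of the generators
define a multivalued Maurer--Cartan form, and purity of the branch locus shows
that its primitive is a coordinate system. A single branch of the shift then
turns out to be a Baker--Akhiezer function, whose coefficients span the ring of
functions on the spectral variety.

Section~\ref{sec:definitions} introduces branches, generators and
quasi-invariants. Theorem~\ref{thm:log} is proved in Section~\ref{sec:log}.
Section~\ref{sec:aux} contains the lemmas on Baker--Akhiezer functions, which
are used to prove Theorem~\ref{thm:elementary} in Section~\ref{sec:elementary}
and Theorem~\ref{thm:curves} in Section~\ref{sec:curves}.
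Section~\ref{sec:unit} discusses the unit condition and what is left open.

\section{Definitions and constructions}\label{sec:definitions}

Put \(\cO=\CC[[t]]\). The letters \(t,x,y,z\) denote \(d\)-tuples. A
\emph{generalized shift} is a continuous linear map
\(\Delta:\cO\to\CC[[x,y]]\) such that
\[
 (\Delta\otimes1)\Delta=(1\otimes\Delta)\Delta,\qquad
 (\Delta f)(x,0)=f(x),\qquad(\Delta f)(0,y)=f(y).
\]

\subsection*{Huygens laws and their branches}

Extend \(\Delta\) to a continuous \(\CC[[x,y]]\)-linear functional on
\(\CC[[x,y,z]]\) by sending \(f(z)\) to \(\Delta f\). Let \(\cA\) be the
quotient of \(\CC[[x,y,z]]\) by the largest ideal on which this functional
vanishes.

\begin{definition}\label{def:huygens}
The shift \(\Delta\) is a \emph{Huygens law} if every \(z_i-x_i\) is nilpotent
in \(\cA/(y)\) and every \(z_i-y_i\) is nilpotent in \(\cA/(x)\).
\end{definition}

For example, let \(d=1\), and let \(P\) be a monic polynomial with
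\(P(z;x,0)=(z-x)^n\) and \(P(z;0,y)=(z-y)^n\). Any generalized shift given by a
linear functional on \(\CC[[x,y]][z]/(P)\) is a Huygens law. The \(n\)-valued
formal groups are the case where the functional is the normalized trace.

Let \(\Delta\) be a Huygens law. Then \(\cA\) is finite over \(\CC[[x,y]]\), and
it is torsion-free by maximality of the ideal. Let \(M\) be an algebraic closure
of \(\Frac\CC[[x,y]]\), and let \(R\) be the integral closure of \(\CC[[x,y]]\)
in \(M\). This is a union of complete local domains. Power series can be
evaluated on tuples from its maximal ideal, and the derivations
\(\partial_x,\partial_y\) extend to \(M\) and obey the chain rule.

A \emph{branch} is a \(\CC[[x,y]]\)-homomorphism \(\cA\to R\), recorded by the
image \(z_\nu\) of \(z\). The algebra \(\cA\otimes M\) is a product of local
Artinian algebras, one for each branch. Taylor's formula in these factors gives
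\begin{equation}\label{eq:branches}
 \Delta f=\sum_\nu\sum_ac_{\nu a}\,(\partial^af)(z_\nu),\qquad c_{\nu a}\in M.
\end{equation}
The bilinear form that our functional defines on \(\cA\) is nondegenerate, so
every branch occurs with a nonzero operator. By Hermite interpolation, the
functionals \(f\mapsto(\partial^af)(z_\nu)\) are linearly independent over
\(M\). Hence \eqref{eq:branches} is unique, and an identity between such sums
holds for each branch separately.

Conversely, a generalized shift of the form \eqref{eq:normal-form} is a Huygens
law. Its functional kills a power of the ideal of the branches \(u\cdot wv\),
and these branches satisfy the strong unit condition.

\subsection*{The algebra of generators}

Write \((\Delta f)(x,y)=\sum_sy^s(E_sf)(x)\). Choose \(N_0\) such that the
\(N_0\)-th power of the ideal \((z-x)\) lies in \((y)\cA\). Taylor's formula
modulo powers of \((y)\) shows that \(E_s\) is a differential operator of order
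less than \(N_0(|s|+1)\). Since \((E_sf)(0)\) is the coefficient of \(t^s\) in
\(f\), the \(E_s\) are linearly independent. Let \(U\) be their span.
Associativity gives
\begin{equation}\label{eq:invariance}
 \Delta D=D_y\Delta\qquad(D\in U).
\end{equation}
Setting \(y=0\) shows that every continuous operator satisfying
\eqref{eq:invariance} lies in \(U\). Thus \(U\) is an algebra. For the series
\(\Phi(y)=\sum_sy^sE_s\in U[[y]]\) we have
\begin{equation}\label{eq:Phi}
 D_y\Phi=\Phi D,\qquad\Phi(x)\Phi(y)=(\Delta\Phi)(x,y).
\end{equation}
Conversely, if \((E_s)\) is a basis of an associative algebra with \(E_0=1\),
then the second identity defines a generalized shift.

\subsection*{Quasi-invariants}

We use standard facts on a finite reflection group \(W\subset\GL(V)\); see
\cite{LT}. Put \(S=\Sym V\), the ring of polynomials in \(\kappa\in V^*\). It is
free of rank \(|W|\) over the polynomial ring \(S^W\). The graded rings \(S^W\)
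and \(\CC[V]^W\) have the same Hilbert series. The stabilizer of a point is
generated by the reflections fixing it.

For a mirror \(H\), let \(W_H\) be its pointwise stabilizer. Choose \(r_H\in V\)
spanning the \(W_H\)-stable complement of \(H\), and \(\alpha_H\in V^*\)
vanishing on \(H\) with \(\alpha_H(r_H)=1\). For a semigroup datum \(\Sigma\),
put
\[
 Q_H=\bigoplus_{j\in\Sigma_H}r_H^j\Sym H,\qquad Q_\Sigma=\bigcap_HQ_H.
\]
Then \(Q_\Sigma\) is a graded \(W\)-stable subalgebra of \(S\) containing
\(S^W\). It is the space of quasi-invariants of \cite{BC} on \(V^*\), with
\(k_{H,i}\) equal to the number of gaps of \(\Sigma_H\) congruent to \(i\)
modulo \(n_H\). In particular, \(k_{H,0}=0\).

\section{The logarithm}\label{sec:log}

In this section we prove Theorem~\ref{thm:log}. Write \(\sigma_D(t,\eta)\) for
the principal symbol of \(D\in U\), with covectors \(\eta\) written as rows.

\subsection*{Step 1: the symbols have a finite symmetry group}

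Fix a branch \(z\) and put \(B=\CC[[x,y]][z]\subset R\). By the unit condition,
both \((y,z)\) and \((x,z)\) are systems of parameters of \(B\). So \(B\) is
finite over the power series rings \(\CC[[y,z]]\) and \(\CC[[x,z]]\). This has
two consequences. An element algebraic over both \(\Frac\CC[[y]]\) and
\(\Frac\CC[[z]]\) is constant, and the Jacobian matrix \(\partial_yz\) is
invertible.

Substitute \eqref{eq:branches} into \eqref{eq:invariance} and compare the terms
of highest order at \(z\). The nonzero principal symbol of the operator at this
branch cancels, leaving
\begin{equation}\label{eq:symbols}
 \sigma_D(z,\eta)=\sigma_D(y,\eta\,\partial_yz)\qquad(D\in U).
\end{equation}
The \(M\)-linear relations among finitely many symbols are therefore the same at
\(y\) and at \(z\). The space of these relations is defined over both fields
above, and hence over \(\CC\). Thus symbols independent over \(\CC\) remain
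independent over \(M\).

By the bound on the orders of the \(E_s\), the symbols of degree at most \(e\)
span an \(M\)-space of dimension at least \(ce^d\), with \(c>0\). On the other
hand, a subalgebra of \(M[\eta]\) of transcendence degree \(r\) has growth
\(O(e^r)\), since it restricts injectively to a general affine subspace of
dimension \(r\). So there are \(D_1,\dots,D_d\in U\) whose symbols at \(y\) are
algebraically independent. The stabilizer of this tuple of symbols in
\(\GL_d(M)\) embeds in the automorphism group of a finite field extension, and
is finite.

\subsection*{Step 2: frames satisfy the Maurer--Cartan equation}

By \eqref{eq:symbols}, the tuples \((\sigma_{D_i})\) at \(y\) and at \(z\) have
the same \(\GL_d\)-orbit. This orbit is then defined over \(\CC\), so it
contains a tuple \((\sigma_i^0)\) with constant coefficients. For \(p=x,y,z\),
call an invertible matrix \(\omega\) a \emph{frame at \(p\)} if
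\[
 \sigma_{D_i}(p,\kappa\omega)=\sigma_i^0(\kappa)\qquad(i=1,\dots,d).
\]
The frames at \(p\) form a torsor under the finite stabilizer
\(W_0\subset\GL_d(\CC)\) of \((\sigma_i^0)\). In particular they are algebraic
over \(\Frac\CC[[p]]\). We identify a frame with the \(\CC^d\)-valued form
\(\omega\,\dd p\).

Equation \eqref{eq:symbols} says that pullback along \(y\mapsto z(x,y)\), with
\(x\) fixed, is a bijection from frames at \(z\) to frames at \(y\). Pullback
preserves the polynomials \(\sigma_D(p,\kappa\omega)\) and the bracket on
\(M^d\) defined by
\[
 \dd\omega=-\tfrac12[\omega,\omega].
\]
Their coefficients are thus algebraic over both \(\Frac\CC[[y]]\) and
\(\Frac\CC[[z]]\), and are constant. The identity \(\dd^2=0\) gives the Jacobi
identity. Hence each frame satisfies the Maurer--Cartan equation of a complex
Lie algebra, and in each frame every symbol \(\sigma_D\) has constant
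coefficients.

\subsection*{Step 3: integrate a frame at a generic point}

A frame may be singular at the origin, so we integrate it elsewhere and
transport the result. The law, its ideal and the nilpotency relations are
defined over a countable algebraically closed field \(k\subset\CC\). Steps 1
and 2 are valid over \(k\). We take \(D_i\) and \(\sigma_i^0\) over \(k\), and in
this step \(z\) is a branch over \(k\).

Let \(k'\) be an algebraic closure of \(\Frac k[[x]]\), and choose a
\(k\)-embedding \(\iota:k'\to\CC\). Applied to coefficients, it embeds
\(k[[x,y]]\) in \(\CC[[y]]\). Extend \(\iota\) to algebraic closures; it
commutes with \(\partial_y\). Put \(\eps=\iota(z-x)\) and
\(B'=\CC[[y]][\eps]\). This is a local domain finite over \(\CC[[y]]\), and
\(\eps\) is nilpotent modulo \((y)\). Each \(y_i\) is integral over
\(k[[x,z-x]]\), so modulo \((\eps)\) it satisfies a monic equation with constant
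coefficients. Hence \(\eps\) is a system of parameters of \(B'\).

The Taylor map
\[
 k'\longrightarrow\CC[[\eps]],\qquad
 f\longmapsto\sum_a\iota(\partial^af)\,\eps^a/a!,
\]
is a homomorphism of differential rings, and it sends \(f(x)\) to
\(\iota(f(z))\) for \(f\in k[[t]]\). It therefore takes a frame at \(x\), with
Lie algebra \(\fg\), to a matrix \(\Omega\in\GL_d(\CC[[\eps]])\) which satisfies
the Maurer--Cartan equation of \(\fg\) and the frame equations at
\(\iota(z)\). By the formal Frobenius theorem,
\(\Omega\,\dd\eps=\xi^{-1}\dd\xi\) for a series \(\xi(\eps)\) with values in the
formal group of \(\fg\) and \(\xi(0)=0\). Its linear part \(\Omega(0)\) is
invertible. By \eqref{eq:symbols}, the matrix \(\Omega\,\partial_y\eps\) is a
frame at \(y\).

We return to the base field \(\CC\). We have found a \(\fg\)-valued system of
parameters \(\xi\) in a finite extension of \(\CC[[y]]\cong\cO\), such that
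\(\xi^{-1}\dd\xi\) is a frame. A Galois conjugate \(\xi'\) of \(\xi\) satisfies
\(\xi'^{-1}\dd\xi'=w\,\xi^{-1}\dd\xi\) with \(w\in W_0\). Both forms obey the
Maurer--Cartan equation of \(\fg\), so \(w\in\Aut\fg\). Then
\(\xi'\cdot(w\xi)^{-1}\) is constant and lies in the maximal ideal, which gives
\(\xi'=w\xi\). Thus the normalization \(\cO'\) of \(\cO[\xi]\) is Galois over
\(\cO\), with a group \(W\subset\Aut\fg\) acting linearly on \(\xi\). It is also
finite over \(\CC[[\xi]]\).

\subsection*{Step 4: the branches are group products}

Regard \(x\), \(y\) and a branch \(z\) as homomorphisms \(\cO\to R\), and lift
them to homomorphisms \(x',y',z':\cO'\to R\). By Step 2,
\[
 \xi(z')^{-1}\dd_y\xi(z')=w_2\,\xi(y')^{-1}\dd\xi(y')
\]
for some \(w_2\in W_0\), and \(w_2\in\Aut\fg\) as before. Hence
\(a=\xi(z')\cdot(w_2\xi(y'))^{-1}\) is killed by \(\partial_y\). So are the
coefficients of the minimal polynomials of its components, and therefore \(a\)
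is integral over \(\CC[[x]]\).

Choose a prime \(\fp\subset R\) above \((y)\). Modulo \(\fp\) we have
\(\xi(y')\equiv0\) and \(z\equiv x\). Two lifts of the same embedding of \(\cO\)
differ by an element of \(W\), so \(a\equiv w_1\xi(x')\) with \(w_1\in W\).
Reduction modulo \(\fp\) is injective on elements integral over \(\CC[[x]]\).
Thus \(a=w_1\xi(x')\). Reducing instead modulo a prime above \((x)\) shows that
\(w_2\in W\). After changing the lifts \(x'\) and \(y'\), we obtain
\begin{equation}\label{eq:addition}
 \xi(z')=u\cdot v,\qquad u=\xi(x'),\quad v=\xi(y').
\end{equation}

\subsection*{Step 5: purity shows that the logarithm is a coordinate system}

Let \(m\) be the degree of \(\cO'\) over \(\CC[[\xi]]\), and let
\(0\ne\theta\in\CC[[\xi]]\) be the discriminant of a primitive element lying in
\(\cO'\). Put \(s=u\cdot v\) and \(F=\Frac\CC[[u,v]]\). There are exactly \(m\)
homomorphisms \(z'':\cO'\to R\) extending the substitution \(\xi\mapsto s\). Let
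\(F_s\) be the Galois extension of \(F\) generated by their images, and define
\(F_u\) and \(F_v\) in the same way. Since \(\CC[[u,v]]=\CC[[s]][[v]]\) and
\(\cO'[[v]]\) is a domain, \(\Gal(F_s/F)\) permutes the \(z''\) transitively.

In codimension one, \(F_s/F\) ramifies only at prime factors of \(\theta(s)\),
and \(F_uF_v/F\) only at prime factors of \(\theta(u)\theta(v)\). Each of the
latter vanishes identically on \(u=0\) or on \(v=0\), whereas \(\theta(s)\) does
not. So \(F_s\cap F_uF_v\) is unramified in codimension one. By the
Zariski--Nagata purity theorem \cite[Exp.~X]{SGA1}, a finite normal extension of
a regular local ring that is unramified in codimension one is \'etale. Since
\(\CC[[u,v]]\) is complete with algebraically closed residue field, we get
\(F_s\cap F_uF_v=F\).

Every \(z''\) is therefore conjugate to \(z'\) over \(F_uF_v\), a field
containing \(\CC[[x,y]]\). In particular \(z''\) lifts a branch. Modulo \(\fp\)
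it is then a lift of \(x\) with \(\xi(z'')\equiv u\), so \(z''\equiv x'\). But
the \(m\) homomorphisms remain distinct modulo \(\fp\), because
\(\theta(s)\equiv\theta(u)\not\equiv0\). Hence \(m=1\).

It follows that \(\cO=\CC[[\fg]]^W\). This ring is regular, so \(W\) is
generated by reflections, by the Shephard--Todd theorem. By
\eqref{eq:addition}, each branch is the class of some \(u\cdot wv\). These
classes are distinct and are permuted transitively by \(W\times W\), so all of
them occur. Uniqueness in \eqref{eq:branches} shows that the operator \(K\) at
\(u\cdot v\) is defined over \(F\), that it is invariant under the diagonal
action of \(W\), and that the other operators are its conjugates. This is
\eqref{eq:normal-form}.

Finally, in any presentation \eqref{eq:normal-form} the symbols are
left-invariant, by \eqref{eq:symbols}. The Maurer--Cartan forms of two
presentations thus differ by a matrix carrying one constant tuple with finite
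stabilizer to another. Such a matrix is constant. As in Step 3, the two
logarithms then differ by an isomorphism of Lie algebras. This proves
Theorem~\ref{thm:log}.\qed

\section{Auxiliary results for the classification}\label{sec:aux}

From now on \(\fg=V\) is abelian. By Step 2 of Section~\ref{sec:log}, the symbol
of every \(D\in U\) is a constant polynomial \(\sigma_D\in S^W\) in the linear
coordinates on \(V\). We take the \(t_i\) to be homogeneous basic invariants,
and write \(\Phi(v)\) for \(\Phi(t(v))\). Put \(\delta=\prod_H\alpha_H^{n_H}\)
and \(F_0=\Frac\CC[[u]]\).

\begin{lemma}[One branch of the shift]\label{lem:one-branch}
There is \(m\ge0\) such that \(c_a\in\delta(v)^{-m}F_0[[v]]\) for all \(a\).
Consequently
\[
 T(v)=\sum_ac_a(u,v)\,\partial_u^a\,e^{\pair{\partial_u,v}}
 \in\delta(v)^{-m}F_0\pair{\partial_u}[[v]],\qquad
 \Phi(v)=\sum_{w\in W}T(wv).
\]
\end{lemma}

\begin{proof}
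Let \(R_0\subset F_0[[v]]\) be the localization of \(\CC[[u,v]]\) at the prime
\((v)\), and put \(R_1=R_0[1/\delta(v)]\). The Jacobian matrix of \(t\) at \(u\)
is invertible over \(R_0\). So \(t(u+wv)-t(u+w'v)\) generates the same ideal of
\(R_0\) as \((w-w')v\). For \(w\ne w'\) this becomes the unit ideal in \(R_1\),
since \(W\) acts freely off the mirrors. The ideals of the branches in
\(\cA\otimes R_1\) are thus pairwise comaximal. Their product is nilpotent,
because this algebra is torsion-free. Hence the decomposition leading to
\eqref{eq:branches} is defined over \(R_1\). Passing from derivatives in \(t\)
to derivatives on \(V\) requires only division by the Jacobian at \(u+v\), which
is a unit of \(R_0\).
\end{proof}

Let \(\cD=\CC(V)\pair{\partial_v}\). By a \emph{wave function} we mean an
expression
\[
 \Psi=P(v,\kappa)e^{\pair{\kappa,v}},\qquad0\ne P\in\CC(V)[\kappa],\qquad
 P(\lambda v,\lambda^{-1}\kappa)=P(v,\kappa),
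\]
such that \(p(\kappa)\Psi\in\cD\Psi\) for all \(p\in S^W\). Let \(Q(\Psi)\) be
the smallest graded subspace of \(S\) such that all components of \(\Psi\),
graded by degree in \(\kappa\), lie in \(\CC(V)\otimes Q(\Psi)\). It is an
\(S^W\)-module.

\begin{lemma}[Freeness and rigidity]\label{lem:wave}
Let \(\Psi\) be a wave function such that \(Q=Q(\Psi)\) has rank \(|W|\) over
\(S^W\). Then \(Q\) is free. If moreover \(\Psi\in\cD\psi\) for a wave function
\(\psi\) with \(Q(\psi)=Q\), then \(\Psi\in\CC(V)\psi\).
\end{lemma}

\begin{proof}
Put \(N=|W|\) and \(\Lambda=\CC(V)\otimes S^W\), and let \(I\subset S^W\) be the
augmentation ideal. Let \(h_1,\dots,h_N\) be a homogeneous basis of \(S\) over
\(S^W\). An operator in \(\cD\) multiplies the top part of \(P\) by its symbol.
Hence \(\cD\Psi\) is a free \(\Lambda\)-module with basis
\(h_i(\partial_v)\Psi\).

A homogeneous functional \(\ell\) on \(Q/IQ\) gives a \(\cD\)-linear map
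\(\cD\Psi/I\cD\Psi\to\CC(V)\). This map is nonzero for \(\ell\ne0\), by
minimality of \(Q\), and the same holds for finite sums of such functionals.
Now \(\cD\)-linear maps to \(\CC(V)\) that are independent over \(\CC\) are
independent over \(\CC(V)\), by the usual Wronskian argument. Therefore
\(\dim Q/IQ\le N\). A module of rank \(N\) with at most \(N\) generators is
free. We also see that
\begin{equation}\label{eq:fibre}
 \cD\Psi/I\cD\Psi\longrightarrow\CC(V)\otimes Q/IQ
\end{equation}
is an isomorphism.

For the second claim, let \(X\) be the matrix over \(\Lambda\) of the inclusion
\(\cD\Psi\subset\cD\psi\) in these bases. By \eqref{eq:fibre} for \(\Psi\) and
for \(\psi\), the determinant of \(X\) is nonzero at \(\kappa=0\). Both modules
are stable under each partial derivative \(\partial\) in \(v\). So
\(\partial X=YX-XY'\) for matrices \(Y,Y'\) over \(\Lambda\), and
\[
 \partial\det X=(\tr Y-\tr Y')\det X.
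\]
Comparing degrees in \(\kappa\) shows that \(\tr Y-\tr Y'\in\CC(V)\). All
nonzero coefficients of \(\det X\) then have the same logarithmic derivatives,
so \(\det X=a(v)p(\kappa)\) with \(p\in S^W\). By homogeneity of \(\Psi\) and
\(\psi\), the polynomial \(p\) is homogeneous. Since \(p(0)\ne0\), it is
constant. Thus \(\cD\Psi=\cD\psi\), and the operator taking \(\psi\) to \(\Psi\)
has order zero.
\end{proof}

We need the following existence theorem. It is proved in \cite[Appendix]{BC} for
all nonnegative integer parameters with \(k_{H,0}=0\), and goes back to
\cite{CV} for Weyl groups.

\begin{theorem}[Berest--Chalykh]\label{thm:BC}
For every semigroup datum there is a function
\(\psi_\Sigma=P(v,\kappa)e^{\pair{\kappa,v}}\) whose components in \(\kappa\)
lie in \(\CC[V]\otimes Q_\Sigma\). Here \(P\) is a polynomial satisfying
\(P(\lambda v,\lambda^{-1}\kappa)=P(v,\kappa)\), with top part
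\(\prod_H\bigl(\alpha_H(v)r_H(\kappa)\bigr)^{g_H}\).
\end{theorem}

Part (i) of the next lemma is the leading-term argument of \cite{CV}. Freeness
of quasi-invariants is known \cite{EG,BC}; here it comes out of the proof
of~(ii).

\begin{lemma}[The function \(\psi_\Sigma\)]\label{lem:psi}
\textup{(i)} Let \(F\supset\CC(V)\) be a field and \(p\in F[\kappa]\). If the
components of \(pe^{\pair{\kappa,v}}\) lie in \(F\otimes Q_\Sigma\), then this
function is an \(F\)-linear combination of the \(\partial_v^a\psi_\Sigma\).

\textup{(ii)} The function \(\psi_\Sigma\) is a wave function, invariant under
the diagonal action of \(W\). Moreover \(Q(\psi_\Sigma)=Q_\Sigma\), and this
module is free over \(S^W\).
\end{lemma}

\begin{proof}
(i) Fix \(H\), and put \(r=r_H\), \(\alpha=\alpha_H(v)\). Then
\(e^{\pair{\kappa,v}}\) is the product of \(e^{\alpha r}\) and an invertible
series with terms in \(F\otimes\Sym H\). Expand \(p\) in monomials of
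\(\Sym H\), and let \(q(r)=\sum_iq_ir^i\) be a nonzero coefficient. The
coefficient of \(r^j\) in \(q(r)e^{\alpha r}\) is
\[
 \frac{\alpha^j}{j!}\sum_iq_i\alpha^{-i}\,j(j-1)\cdots(j-i+1).
\]
The sum is a polynomial in \(j\) of degree \(\deg q\), and it vanishes at the
\(g_H\) gaps. Thus \(\deg q\ge g_H\). It follows that the top part of \(p\) is
divisible by \(\prod_Hr_H^{g_H}\). We can lower the degree of \(p\) by
subtracting derivatives of \(\psi_\Sigma\), and (i) follows by induction.

(ii) Part (i), applied to \(p\psi_\Sigma\) with \(p\in Q_\Sigma\), shows that
\(\psi_\Sigma\) is a wave function and that \(Q(\psi_\Sigma)\) is an ideal of
\(Q_\Sigma\). The top part of \(P\) is \(W\)-invariant. The difference between
\(\psi_\Sigma\) and a \(W\)-translate therefore has degree less than
\(\sum g_H\), and vanishes by (i).

The last assertion is clear if \(W=1\). Otherwise, for each \(H\), put
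\(f_H=\prod_{H'\ne H}r_{H'}^b\), where \(b\) is a large multiple of \(|W|\).
This polynomial is \(W_H\)-invariant, and \(f_HQ_H\subset Q_\Sigma\). So (i)
applies to
\[
 f_H\prod_{\gamma\notin\Sigma_H}\bigl(r_H\partial_{r_H}-\gamma\bigr)\,
 e^{\pair{\kappa,v}},
\]
whose lowest component is a nonzero multiple of \(f_H\). Hence
\(f_H\in Q(\psi_\Sigma)\) for all \(H\). The common zeros of the \(f_H\) have
codimension at least two, and so does the support of
\(Q_\Sigma/Q(\psi_\Sigma)\). In particular \(Q(\psi_\Sigma)\) has rank \(|W|\),
and it is free by Lemma~\ref{lem:wave}. A free module is the intersection of its
localizations at primes of height one. Thus \(Q(\psi_\Sigma)=Q_\Sigma\).
\end{proof}

For curves we use the Baker--Akhiezer function of the trivial line bundle. The
construction is standard \cite{Krichever,SW}, but we need its precise behaviour
at \(v=0\).

The \emph{order} of a series in \(\CC((\kappa^{-1}))\) is its degree in
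\(\kappa\). Let \(A\subset\CC((\kappa^{-1}))\) be a unital subalgebra whose
orders form a numerical semigroup \(\Sigma\) with \(g\) gaps. Such algebras are
exactly the rings of functions regular away from a smooth point \(\infty\) on
integral projective curves of arithmetic genus \(g\), with \(\kappa^{-1}\) a
formal parameter at \(\infty\) \cite{Mumford,SW}. Let \(\cM\) consist of the
\(\Theta\in A((v))\) for which the coefficients of \(e^{-v\kappa}\Theta\) have
bounded order. The least bound is the \emph{degree} of \(\Theta\).

\begin{lemma}[The Baker--Akhiezer function of a curve]\label{lem:curve}
The space \(\cM\) has no nonzero element of degree less than \(g\). It has a
unique element \(\psi\) with \(e^{-v\kappa}\psi=v^g\kappa^g+O(\kappa^{g-1})\),
and \(\cM=\CC((v))\pair{\partial_v}\psi\). Moreover,
\begin{equation}\label{eq:psi-j}
 \psi=\sum_{j\ge0}\psi_jv^j,\qquad
 \psi_j=\frac{\kappa^j}{j!}\prod_{\gamma\notin\Sigma}(j-\gamma)+O(\kappa^{j-1}).
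\end{equation}
In particular, \(\psi_0\) is a nonzero constant and the \(\psi_j\) span \(A\).
\end{lemma}

\begin{proof}
Put \(A'=A\oplus\bigoplus_{\gamma\notin\Sigma}\CC\kappa^\gamma\), and let
\(\pi_\gamma:A'\to\CC\) be the coordinates along the added summands. The space
\(A'\) is complementary to \(\kappa^{-1}\CC[[\kappa^{-1}]]\). Solving
successively for the coefficients of \(v^j\) gives, for each \(a\ge0\), a unique
series
\[
 \Theta_a=e^{v\kappa}\bigl(\kappa^a+O(\kappa^{-1})\bigr)\in A'[[v]].
\]
Its coefficient of \(v^j\) is \(\kappa^{a+j}/j!+O(\kappa^{j-1})\). The same
uniqueness shows that the elements of \(\cM\) of degree at most \(b\) are the
sums \(\sum_{a\le b}v^a\beta_a(v)\Theta_a\), with \(\beta_a\in\CC((v))\), that
are killed by every \(\pi_\gamma\).

Write \((j)_a=j(j-1)\cdots(j-a+1)\). The functional \(\pi_\gamma\) vanishes on
elements of order less than \(\gamma\), and gives the leading coefficient of an
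element of order \(\gamma\). Therefore
\[
 \gamma!\,v^{a-\gamma}\pi_\gamma(\Theta_a)=(\gamma)_a+O(v).
\]
The matrix \(((\gamma)_a)\), with \(\gamma\) a gap and \(0\le a<g\), has a
nonzero Vandermonde determinant. So there is no nonzero solution with \(b<g\),
and there is a unique solution with \(b=g\) and \(\beta_g=1\). In this solution
all \(\beta_a\) are power series, and
\(\sum_a\beta_a(0)(j)_a=\prod_\gamma(j-\gamma)\). This gives \eqref{eq:psi-j}.
Finally, \(\partial_v\) raises the degree by one and preserves the leading
coefficient. Induction on the degree shows that \(\psi\) generates \(\cM\).
\end{proof}

\section{Proof of the classification of elementary laws}\label{sec:elementary}

\subsection*{Step 1: every semigroup datum gives a law}

Write \(\psi=\psi_\Sigma\). The component of degree \(e\) of
\[
 \sum_w\psi(wv,\kappa)=\sum_w\psi(v,w\kappa)
\]
lies in \(\CC[V]^W_e\otimes S^W_e\). By Lemma~\ref{lem:psi}(ii), its
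coefficients span \(S^W_e\). The two factors have equal dimension, so this
tensor is nondegenerate. After multiplication by a constant \(c\) we obtain
\(\phi_\Sigma=\sum_st^sp_s\), where \((p_s)\) is a homogeneous basis of \(S^W\)
with \(p_0=1\). By \eqref{eq:Phi}, this basis defines a commutative,
degree-preserving generalized shift \(\Delta_\Sigma\).

Since \(Q_\Sigma\) is an algebra, Lemma~\ref{lem:psi}(i) applies to
\(c\,\psi(u,\kappa)\psi(v,\kappa)\), with \(u+v\) in place of \(v\). It gives
\[
 c\,\psi(u,\kappa)\psi(v,\kappa)=\sum_ac_a(u,v)\,(\partial^a\psi)(u+v,\kappa)
\]
with rational coefficients. Comparing degrees in \(\kappa\) shows that the
operator on the right has order \(\sum g_H\). Replace \((v,\kappa)\) by
\((wv,w'\kappa)\) and sum over \(w,w'\in W\). The result is
\eqref{eq:normal-form} for \(f=\phi_\Sigma\), hence for every monomial \(t^s\),
and by continuity for every \(f\). So \(\Delta_\Sigma\) is an elementary Huygens
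law.

\subsection*{Step 2: every elementary law has a wave function}

Let \(\Delta\) be elementary. Then \(U\) is graded by the amount by which an
operator lowers the degree on \(V\). A homogeneous operator with constant symbol
lowers the degree by exactly its order. So the symbol map defines an injective
homomorphism of graded algebras \(U\to S^W\). The Hilbert series agree, and it
is an isomorphism. Put \(\phi(v,\kappa)=\sum_st(v)^s\sigma_{E_s}(\kappa)\).

By Lemma~\ref{lem:one-branch}, the full symbol of \(\Phi(v)\) is
\[
 \sum_w\sum_ac_a(u,wv)\,\kappa^ae^{\pair{\kappa,wv}}.
\]
By uniqueness of \(K\), the coefficient \(c_a\) is homogeneous of degree
\(|a|\). Multiply by \(\delta(v)^m\), expand in \(v\), and keep the terms of
degree zero in \(u\). From the full symbol of \(E_s\) this keeps exactly the
principal symbol. From \(\delta(v)^mc_a\) it keeps the terms of degree
\(|a|+m\deg\delta\) in \(v\). We obtain
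\begin{equation}\label{eq:exp-polynomial}
 \phi(v,\kappa)=\sum_w\Psi(wv,\kappa),\qquad
 \Psi=\delta(v)^{-m}P(v,\kappa)e^{\pair{\kappa,v}},
\end{equation}
where \(P\) is a polynomial over \(F_0\) and
\(\Psi(\lambda v,\lambda^{-1}\kappa)=\Psi(v,\kappa)\).

Exponentials with distinct exponents are linearly independent over polynomials
in \(\kappa\). Since \(\partial_u\phi=0\), the coefficients of \(P\) are
constants. In the same way, the \(W\)-invariance of \(\phi\) in \(\kappa\) and
the identities \eqref{eq:Phi} give
\begin{gather}
 \Psi(wv,w\kappa)=\Psi(v,\kappa),\qquad
 D_v\Psi=\sigma_D(\kappa)\Psi\quad(D\in U\text{ homogeneous}),\label{eq:eigen}\\
 \Psi(u,\kappa)\Psi(v,\kappa)=\sum_ac_a(u,v)\,(\partial^a\Psi)(u+v,\kappa).\label{eq:product}
\end{gather}
Thus \(\Psi\) is a wave function. The space \(Q=Q(\Psi)\) is \(W\)-stable by
\eqref{eq:eigen}, is closed under multiplication by \eqref{eq:product}, and
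contains \(S^W\) by \eqref{eq:exp-polynomial}.

\subsection*{Step 3: the spectral algebra consists of quasi-invariants}

Write \(Pe^{\pair{\kappa,v}}=\widehat Pe^{\pair{\kappa,v}}\), where
\(\widehat P\) is a differential operator in \(\kappa\) with polynomial
coefficients. Expanding in \(v\) gives \(Q=\widehat PS\). We now use the
principle that the image of a differential operator cannot glue distinct points;
compare \cite{CH}.

Let \(b\subset V^*\) be a \(W\)-orbit, viewed as a maximal ideal of \(S^W\). The
completion of \(S\) at \(b\) is \(\prod_{\kappa\in b}\widehat S_\kappa\), and
the completion of \(Q\) is its closure there. The operator \(\widehat P\) is
continuous and preserves each factor, and \(S\) is dense. Hence the completion
of \(Q\) is a product \(\prod_{\kappa\in b}\widehat Q_\kappa\). Each
\(\widehat Q_\kappa\) is a subalgebra of \(\widehat S_\kappa\), is stable under
the stabilizer \(W_\kappa\), and contains \(\widehat S_\kappa^{W_\kappa}\).

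If \(W_\kappa=1\), this forces \(\widehat Q_\kappa=\widehat S_\kappa\). So
\(S/Q\) is supported on the discriminant, \(Q\) has rank \(|W|\), and \(Q\) is
free by Lemma~\ref{lem:wave}.

Now let \(\kappa\) lie on exactly one of the hyperplanes \(r_H=0\). The
decomposition by characters of \(W_\kappa=W_H\) gives
\[
 \widehat Q_\kappa=\bigoplus_{i=0}^{n_H-1}r_H^iI_i,
\]
where the \(I_i\) are ideals of \(\widehat S_\kappa^{W_H}\). They are principal
because \(Q\) is free. Each contains a power of the prime element
\(r_H^{n_H}\), which is a local equation of the discriminant. Thus
\(I_i=(r_H^{n_Hk_i})\) for some \(k_i\ge0\), and \(k_0=0\). Since
\(\widehat Q_\kappa\) is an algebra,
\[
 \Sigma_H=\{\,i+n_Hj:0\le i<n_H,\ j\ge k_i\,\}
\]
is a numerical semigroup containing \(n_H\).

Choose one such \(\kappa\) for each orbit of mirrors, and extend by \(W\) to a
semigroup datum \(\Sigma\). The modules \(Q\) and \(Q_\Sigma\) agree off the
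discriminant, and have the same completion at one point of each of its
components. They therefore agree at every prime of height one. Both are free, so
\(Q=Q_\Sigma\).

\subsection*{Step 4: the spectral algebra determines the law}

Lemma~\ref{lem:psi}(i) gives \(\Psi\in\cD\psi_\Sigma\). By
Lemmas~\ref{lem:psi}(ii) and~\ref{lem:wave}, \(\Psi=h(v)\psi_\Sigma\) for a
rational function \(h\), which is \(W\)-invariant by \eqref{eq:eigen}. Summing
over \(W\) and setting \(\kappa=0\) shows that \(h\) is constant. Hence
\(\phi=\phi_\Sigma\) and \(\Delta=\Delta_\Sigma\).

Suppose finally that two elementary laws are equivalent. Gauge transformations
do not change the branches, so by Theorem~\ref{thm:log} the change of
coordinates comes from a linear isomorphism. A gauge transform of an elementary
law differs from it only by terms that raise the degree. Thus the two laws
coincide after this isomorphism. The law \(\Delta_\Sigma\) determines
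\(\phi_\Sigma\), since its generators are the operators \(L_p\in\cD\) with
\(L_p\psi_\Sigma=p\psi_\Sigma\), and \(L_p\) has symbol \(p\) for homogeneous
\(p\in S^W\). In turn \(\phi_\Sigma\) determines \(\psi_\Sigma\), then
\(Q_\Sigma\), and then \(\Sigma\). This proves
Theorem~\ref{thm:elementary}.\qed

\section{Proof of the classification in dimension one}\label{sec:curves}

\subsection*{Step 1: every cyclic curve gives a law}

Let \(A\) be the ring of functions regular away from \(\infty\) on a cyclic
curve of degree \(n\) and genus \(g\). Identify the group with \(\muN_n\), and
choose \(\kappa\) so that \(w\in\muN_n\) acts by \(\kappa\mapsto w\kappa\). Then
\(A^{\muN_n}=\CC[\lambda]\), with \(\lambda\) of order \(n\). By uniqueness, the
function \(\psi\) of Lemma~\ref{lem:curve} is invariant under
\((v,\kappa)\mapsto(w^{-1}v,w\kappa)\). By \eqref{eq:psi-j}, the coefficients
\(\psi_{nj}\) form a basis of \(\CC[\lambda]\). So the series
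\[
 \phi=\psi_0^{-1}\sum_j\psi_{nj}t^j=\frac1{n\psi_0}\sum_{w\in\muN_n}\psi(wv),
 \qquad t=v^n,
\]
defines a generalized shift \(\Delta_A\) by \eqref{eq:Phi}.

Put \(s=u+v\). The series \(\psi(u)\psi(v)\) has coefficients in \(A\), and its
product with \(e^{-s\kappa}\) has order \(2g\) in \(\kappa\). Subtract multiples
of \(\psi^{(g)}(s),\dots,\psi(s)\), with coefficients in \(\CC[[u,v]][1/s]\),
until the order is less than \(g\). Expand the remainder in powers of \(v\) with
\(s\) fixed. Every coefficient vanishes by Lemma~\ref{lem:curve}. Thus
\[
 \psi(u)\psi(v)=\sum_{a=0}^gc_a(u,v)\,\psi^{(a)}(u+v),\qquad c_g\ne0.
\]
Summing as in Step 1 of Section~\ref{sec:elementary} shows that \(\Delta_A\) is
a Huygens law with \(n\) branches and order \(g\). Another choice of \(\kappa\)
changes \(\cM\) only by rescaling \(v\). It therefore changes \(\psi\) by this
rescaling and an invariant unit factor, and gives an equivalent law.

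\subsection*{Step 2: the spectral curve of a law}

Let \(\Delta\) be any one-dimensional Huygens law. By Theorem~\ref{thm:log}, we
may take \(W=\muN_n\) and \(t=u^n\). The generator \(D=E_1\) is not a scalar and
has constant symbol, so its order \(e\) is positive.

The Schur--Amitsur theorem says that a nonscalar element of
\(\CC((u))\pair{\partial_u}\) has a commutative centralizer
\cite{Schur,Amitsur}. As in \cite{Kornev}, apply it to the coefficient of \(x\)
in \(\Delta\). This is a nonscalar differential operator, and it commutes with
\(U\) by \eqref{eq:invariance}. Hence \(U\), and with it \(\Delta\), is
commutative.

Let \(A\) be the centralizer of \(D\) in \(\CC((u))\pair{\partial_u}\). Let
\(\kappa=\partial_u+\cdots\) be the pseudodifferential \(e\)-th root of the
monic multiple of \(D\). By Schur's theorem, the pseudodifferential operators
commuting with \(D\) form the field \(\CC((\kappa^{-1}))\). Thus
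\(A\subset\CC((\kappa^{-1}))\). The substitution \(u\mapsto w^{-1}u\) preserves
\(A\) and multiplies \(\kappa\) by \(w\).

We have \(D\Phi=\Phi D=D_v\Phi\). Separating the branches gives, for the series
\(T=\sum_jT_jv^j\) of Lemma~\ref{lem:one-branch},
\begin{equation}\label{eq:T}
 DT=TD=D_vT.
\end{equation}
In particular \(T_j\in A\). Write \(c_a=\sum_{i\ge-m}c_{ai}(u)v^i\), and let
\(c\) be the maximum of \(a-i\) over the nonzero \(c_{ai}\). Then \(T_j\) has
order at most \(j+c\). For large \(j\), its coefficient of
\(\partial_u^{j+c}\) is
\[
 \sum_{a-i=c}\frac{c_{ai}(u)}{(j-i)!}.
\]
After multiplication by \((j+m)!\), this is a nonzero polynomial in \(j\). So
\(A\) contains operators of all large orders, and its orders form a numerical
semigroup. Let \(\psi\) be the function given by Lemma~\ref{lem:curve}.

\subsection*{Step 3: one branch of the shift is the Baker--Akhiezer function}

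The series \(Y=e^{v\partial_u}e^{-v\kappa}\) satisfies \(Y(0)=1\) and
\[
 \partial_vY=e^{v\partial_u}(\partial_u-\kappa)e^{-v\partial_u}\,Y.
\]
Its coefficients therefore have order at most zero. Hence \(T\in\cM\), and
\(T=B\psi\) for a nonzero \(B\in\CC((v))\pair{\partial_v}\). We claim that \(B\)
has order zero.

For \(E\in A\), define \(L_E\in\CC((v))\pair{\partial_v}\) by
\(L_E\psi=E\psi\). The map \(E\mapsto L_E\) is a homomorphism preserving orders
and leading coefficients. By \eqref{eq:T}, \(D_vB=BL_D\). Thus
\(E\mapsto BL_EB^{-1}\) and \(E\mapsto E_v\) are two homomorphisms from \(A\) to
the pseudodifferential centralizer of \(D_v\). They preserve leading terms, so
they extend to the completion \(\CC((\kappa^{-1}))\) of \(\Frac A\). They agree
on \(D\), hence on \(\kappa\), and hence everywhere. It follows that
\(E_vT=ET\) for all \(E\in A\). So the \(T_j\) span an ideal of \(A\). Since
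\(nT_0=E_0=1\), they span \(A\).

Suppose that \(B\) has positive order. Its solution space in a Picard--Vessiot
extension is stable under \(L_D\), and so contains \(f\ne0\) with
\(L_Df=\beta f\) for some \(\beta\in\CC\). The quotient \(A/(D-\beta)\) has
dimension \(e\). Since the \(\psi_j\) span \(A\), the functionals \(\ell\) on
this quotient give \(e\) independent solutions \(\ell(\psi)\) of the same
equation of order \(e\). Thus \(f=\ell(\psi)\) with \(\ell\ne0\). But then
\(\ell(T)=Bf=0\), although the \(T_j\) span \(A\). This proves the claim.

\subsection*{Step 4: the quotient curve is a line}

We have \(T=h(v)\psi\). Both \(T\) and \(\psi\) are invariant under the diagonal
action of \(\muN_n\), so \(h\in\CC((v^n))\). Hence
\[
 \Phi=nh(v)\sum_j\psi_{nj}v^{nj}.
\]
Since \(\Phi(0)=1\) and \(\psi_0\) is a nonzero constant, \(h\) is a unit of
\(\CC[[t]]\). Since \(E_1\) is not a scalar, neither is \(\psi_n\). It is
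invariant and has order at most \(n\), and orders of invariants are divisible by
\(n\). So its order is exactly \(n\), and \(A^{\muN_n}=\CC[\psi_n]\). Thus \(A\)
is the ring of a cyclic curve of degree \(n\). The last display and
\eqref{eq:Phi} show that \(\Delta\) is a gauge transform of \(\Delta_A\).

The algebra \(A\) is the centralizer of \(U\), so together with its
\(\muN_n\)-action it is an invariant of the equivalence class of \(\Delta\). It
remains to check that the law of a curve with ring \(A_0\) gives back \(A_0\).
Its generators are the \(L_p\) with \(p\in\CC[\lambda]\), so their centralizer
contains the \(L_a\) with \(a\in A_0\). These form a subalgebra of finite
codimension, because they have all large orders. Every \(E\) in the centralizer
therefore satisfies \(EL_a=L_b\) for some \(a,b\in A_0\) with \(a\ne0\). Then
\(E\psi=(b/a)\psi\) has coefficients in \(A_0\). Taking the constant term gives
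\(b/a\in A_0\), so \(E=L_{b/a}\). This proves Theorem~\ref{thm:curves}.\qed

\section{On the unit condition and higher dimensions}\label{sec:unit}

Definition~\ref{def:huygens} imposes the unit condition on every branch.
Finiteness of the support together with the unit identities for \(\Delta\) is
not enough.

\begin{example}
The basis \(\lambda^j\) of \(\CC[\lambda]\) has generating series
\((1-\lambda t)^{-1}\) and defines the generalized shift
\[
 (\Delta f)(x,y)=\frac{xf(x)-yf(y)}{x-y}.
\]
Its branches are \(z=x\) and \(z=y\). Each depends on one variable only, so the
conclusion of Theorem~\ref{thm:log} fails.
\end{example}

For \(d\ge2\), commutativity is lost once homogeneity is dropped. For instance,
let \(\fg\) have basis \(e_1,e_2\) with \([e_1,e_2]=e_2\), and let \(\muN_n\)
act by rescaling \(e_2\). The average over the points \(u\cdot wv\) is then a
noncommutative Huygens law. For nonelementary laws with \(d\ge2\),
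Theorem~\ref{thm:log} determines the support, but we have not classified the
operators \(K\). In particular, we do not know whether dilations always contract
such a law to one of the laws \(\Delta_\Sigma\).

\end{document}
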